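\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\title[A Short Proof of Polylogarithmic Consensus]{A Short Proof of Polylogarithmic Consensus for the Asynchronous DeGroot Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the asynchronous DeGroot dynamics, every vertex of an $n$-vertex graph adopts the mean opinion of its neighbors whenever its own Poisson clock rings. Elboim, Peres and Peretz proved that, for i.i.d.\ initial opinions in $[0,1]$, the expected time to $\eps$-consensus is at most $(\eps^{-1}\log n)^C$ on large undirected graphs and (lazy) Eulerian digraphs of bounded degree.

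We give a short proof that uses one exponential supermartingale, the Cauchy--Schwarz inequality and Hoeffding's inequality. It yields the explicit bound $C\Delta^2\eps^{-8}\log^6 n$ for every $n$ and every maximal degree $\Delta$. A separate elementary argument recovers their extension to Markov chains whose transition probabilities decay like the inverse square root of time.
\end{abstract}

\maketitle

\section{Introduction}

In DeGroot's model of social learning \cite{DeGroot}, agents repeatedly replace their opinions by averages of the opinions around them. Elboim, Peres and Peretz \cite{EPP} studied the version in which the agents act at independent Poisson times. Their main theorem says that on a graph of bounded degree, i.i.d.\ opinions come close to consensus in polylogarithmic time. The purpose of this paper is to prove that theorem simply.

The opinions at time $t$ are obtained from the initial ones by applying a random stochastic matrix. The proof in \cite{EPP} follows a \emph{row} of this matrix backward in time. The row is a mass distribution, which may spread out and then concentrate again, and much work is needed to control it at a prescribed time. We follow a \emph{column} forward in time. A column is itself an opinion profile, so its oscillation never increases. It therefore suffices to control a time integral, and an energy estimate does that.

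\subsection{Model and results}
Let $P$ be a stochastic matrix indexed by a set $V$ of $n\ge2$ vertices. The vertices carry independent Poisson clocks of rate $1$, and $f_t(v)$ denotes the opinion of $v$ at time $t$. A ring at $v$ at time $t$ sets
\[
f_t(v):=\sum_{u\in V}P_{vu}f_{t-}(u)
\]
and changes no other opinion. The oscillation $\osc(f_t):=\max f_t-\min f_t$ is thus nonincreasing, and the $\eps$-consensus time is
\[
\tau_\eps:=\inf\{t\ge0:\osc(f_t)\le\eps\}.
\]
Throughout, the initial opinions $f_0(v)$ take values in $[0,1]$, have a common mean, and are independent of each other and of the clocks. This includes the i.i.d.\ case.

On an undirected graph, $P$ is the transition matrix of the simple random walk. On an Eulerian digraph (a connected digraph in which each vertex has equal indegree and outdegree), $P$ is the transition matrix of the lazy walk, which stays put with probability $1/2$ and otherwise follows a uniform outgoing edge.

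\begin{thm}\label{thm:main}
There is a universal constant $C$ such that on every connected undirected graph and every Eulerian digraph with $n$ vertices and maximal degree $\Delta$, and for every $\eps>0$,
\[
\EE[\tau_\eps]\le C\Delta^2\eps^{-8}\log^6 n .
\]
In particular, $\EE[\tau_\eps]\le(\eps^{-1}\log n)^8$ for all $\eps>0$ once $n$ is large enough in terms of $\Delta$.
\end{thm}

The last sentence gives \cite[Theorem~1.3]{EPP}. The statement there does not specify the walk on a digraph, but its proof relies on \cite[Remark~3.2]{EPP}, which concerns the lazy walk. Some such convention is necessary: without laziness the assertion fails on the directed cycle (Claim~\ref{claim:cycle}). Any other fixed positive holding probability works as well, by Theorem~\ref{thm:tail}.

The whole proof of Theorem~\ref{thm:main} is in Sections~\ref{sec:influence} and~\ref{sec:iid}. In \cite{EPP}, the result for graphs is deduced from a tail bound for more general matrices \cite[Theorem~5.1]{EPP}. Our proof does not pass through that bound. So that no generality is lost, we give it a short proof of its own in Section~\ref{sec:general}.

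\begin{thm}\label{thm:general}
Suppose that
\begin{equation}\label{eq:decay}
P^k_{uv}\le C_0k^{-1/2}\qquad\text{for all } u,v\in V\text{ and }1\le k\le n^2 .
\end{equation}
If $n$ is large enough in terms of $C_0$, then for every $\eps\ge n^{-1/121}$,
\[
\PP\big(\tau_\eps\ge(\eps^{-1}\log n)^{121}\big)\le e^{-\log^2n}.
\]
\end{thm}

\subsection{Related work}
The only earlier proof of polylogarithmic consensus for this dynamics that we know is the one in \cite{EPP}. It combines heat kernel bounds, an anticoncentration theorem for martingales due to Gurel-Gurevich, Peres and Zeitouni \cite{GPZ} (or a path reversal argument, in the reversible case), high moment estimates for coupled walks, and a separate bound for worst-case initial opinions. None of these enters our proof of Theorem~\ref{thm:main}. We do keep from \cite{EPP} the step of conditioning on the clocks and applying a concentration inequality. The formulas for the effect of one update on the norm and on the energy also appear in \cite[Section~2]{EPP}.

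Closest in method is the same authors' paper \cite{EPP2} on the edge-averaging process, for which see also Aldous and Lanoue \cite{AL}. There, the drift of a sum of squares and a Cauchy--Schwarz estimate along a path give the sharp bound $O(\eps^{-4}\log^2n)$. That argument uses that every update conserves mass and cannot increase the sum of squares. Both properties fail for the DeGroot dynamics, and Lemma~\ref{lem:super} is our substitute for them.

In the theory of interacting particle systems the dynamics is called the smoothing process, and its dual is the potlatch process; see Liggett and Spitzer \cite{LS}. Banerjee and Burdzy \cite{BB} started the smoothing process on a torus from the indicator of a vertex, as we do on a general graph, and estimated its expected variance and energy. Gan \cite{Gan} studies worst-case consensus times for nonlinear variants.

\section{The Influence of a Single Vertex}\label{sec:influence}

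For $w\in V$, let $g^w_t\colon V\to[0,1]$ be the opinion profile at time $t$ when the dynamics starts from the indicator $\one_w$. All these profiles use the same clocks as $f_t$. By linearity,
\begin{equation}\label{eq:linear}
f_t(v)=\sum_{w\in V}g_t^w(v)f_0(w)\qquad\text{and}\qquad\sum_{w\in V}g_t^w(v)=1 .
\end{equation}
This section shows that each $g_t^w$ flattens quickly.

Let $P$ be irreducible, and scale its stationary measure $\pi$ so that
\begin{equation}\label{eq:scale}
\pi(v)P_{vu}\ge1\quad\text{whenever }P_{vu}>0 .
\end{equation}

\begin{assumption}[reversible or lazy]\label{ass}
Either (a) $P$ is reversible, in which case we set $\delta:=1$, or (b) $P_{vv}\ge\delta>0$ for all $v\in V$.
\end{assumption}

Write $\pi_{\max}:=\max_v\pi(v)$, and put
\[
\lambda:=\frac{\delta}{18\pi_{\max}},\qquad A:=\frac{8}{\delta\lambda^2}.
\]
An undirected graph satisfies (a) with $\pi=\deg$. The lazy walk on an Eulerian digraph satisfies (b) with $\pi=2\deg$ and $\delta=1/2$. In both cases $A=O(\Delta^2)$.

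\begin{prop}\label{prop:flat}
Under Assumption~\ref{ass}, for all $w\in V$ and $t,x>0$,
\[
\PP\big(\osc(g_t^w)^4>Ax^2/t\big)\le2e^{-x}.
\]
\end{prop}

\subsection{Preliminaries}\label{sec:prelim}
Let $\langle g,h\rangle:=\sum_v\pi(v)g(v)h(v)$, let $\|g\|^2:=\langle g,g\rangle$, and let $L:=P-I$. The \emph{energy} of $g$ is
\[
\cE(g):=\frac12\sum_{v,u}\pi(v)P_{vu}\big(g(u)-g(v)\big)^2=-\langle g,Lg\rangle,
\]
where the equality uses only $\pi P=\pi$. Applying Cauchy--Schwarz to each of the sums $Lg(v)=\sum_{u\ne v}P_{vu}(g(u)-g(v))$ gives
\begin{equation}\label{eq:Lg}
\|Lg\|^2\le2\big(1-\min_vP_{vv}\big)\,\cE(g).
\end{equation}
We also need a discrete form of Agmon's classical inequality: for $g\ge0$,
\begin{equation}\label{eq:agmon}
\osc(g)^4\le8\|g\|^2\,\cE(g).
\end{equation}
To see this, sum the increments of $g^2$ along a simple path from a minimum of $g$ to a maximum. By \eqref{eq:scale} and Cauchy--Schwarz,
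\[
\osc(g)^2\le\osc(g^2)\le\sum_{v,u}\pi(v)P_{vu}\,|g(u)-g(v)|\,\big(g(u)+g(v)\big)\le\sqrt{2\cE(g)}\cdot2\|g\| .
\]

\subsection{Proof of Proposition~\ref{prop:flat}}
Fix $w$ and abbreviate $g_t:=g^w_t$. One supermartingale controls both factors on the right of \eqref{eq:agmon}.

\begin{lem}\label{lem:super}
With probability at least $1-2e^{-x}$,
\begin{equation}\label{eq:good}
\|g_t\|^2+\delta\int_0^t\cE(g_s)\,ds\le\frac x\lambda\qquad\text{for all }t\ge0 .
\end{equation}
\end{lem}

\begin{proof}
Define $\Phi(g):=\|g\|^2+\cE(g)$ in case (a), and $\Phi(g):=\|g\|^2$ in case (b). A ring at $v$ turns a profile $g\colon V\to[0,1]$ into $g+c\one_v$, where $c=Lg(v)$. This changes $\|g\|^2$ by $\pi(v)(2cg(v)+c^2)$. In case (a) the operator $L$ is self-adjoint, so $\cE(g)$ changes by
\[
-2c\langle\one_v,Lg\rangle-c^2\langle\one_v,L\one_v\rangle=-(1+P_{vv})\,\pi(v)c^2 .
\]
Hence $\Phi$ changes by
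\[
J_v:=\pi(v)\,Lg(v)\,\big(2g(v)+\theta_vLg(v)\big),
\]
where $\theta_v=-P_{vv}$ in case (a) and $\theta_v=1$ in case (b). In particular $|J_v|\le3\pi(v)|Lg(v)|\le3\pi_{\max}$. In both cases, \eqref{eq:Lg} gives
\begin{align*}
\sum_vJ_v&=-2\cE(g)+\sum_v\theta_v\pi(v)\big(Lg(v)\big)^2\le-2\delta\,\cE(g),\\
\sum_vJ_v^2&\le9\pi_{\max}\|Lg\|^2\le18\pi_{\max}\,\cE(g)=\frac\delta\lambda\,\cE(g).
\end{align*}
Since $|\lambda J_v|\le1$ and $e^y-1\le y+y^2$ for $|y|\le1$, it follows that
\begin{equation}\label{eq:drift}
\sum_v\big(e^{\lambda J_v}-1\big)+\lambda\delta\,\cE(g)\le0 .
\end{equation}
Now consider the process
\[
Z_t:=\exp\Big(\lambda\Phi(g_t)+\lambda\delta\int_0^t\cE(g_s)\,ds\Big),
\]
which is bounded on bounded time intervals. Its drift is $Z_t$ times the left side of \eqref{eq:drift} at $g=g_t$, so it is a positive supermartingale. As $\Phi(\one_w)\le2\pi_{\max}$, we have $Z_0\le e^{1/9}<2$. The maximal inequality gives $\PP(\sup_tZ_t>e^x)\le2e^{-x}$, and the lemma follows because $\Phi(g)\ge\|g\|^2$.
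\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat}]
The oscillation of $g_s$ is nonincreasing in $s$. Thus, on the event \eqref{eq:good}, inequality \eqref{eq:agmon} gives
\[
t\cdot\osc(g_t)^4\le\int_0^t\osc(g_s)^4\,ds\le8\int_0^t\|g_s\|^2\,\cE(g_s)\,ds\le8\cdot\frac x\lambda\cdot\frac{x}{\delta\lambda}=Ax^2.\qedhere
\]
\end{proof}

\section{Independent Initial Opinions}\label{sec:iid}

We now deduce the following bound. It contains Theorem~\ref{thm:main}, where $A=O(\Delta^2)$.

\begin{thm}\label{thm:tail}
Under Assumption~\ref{ass}, for all $\eps,x>0$,
\[
\PP\big(\tau_\eps>A\eps^{-8}x^6\big)\le2n^2e^{-x}
\qquad\text{and}\qquad
\EE[\tau_\eps]\le A\eps^{-8}\big(3+\log(2n^2)\big)^6 .
\]
\end{thm}

Recall Hoeffding's inequality \cite[Theorem~2]{Hoeffding}: if $Y_w$ are independent $[0,1]$-valued random variables and $c_w$ are real numbers, then $\sum_wc_w(Y_w-\EE Y_w)$ exceeds $\eps$ with probability at most $\exp(-2\eps^2/\sum_wc_w^2)$.

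\begin{lem}\label{lem:hoeffding}
For every stochastic matrix $P$ and all $t,a,\eps>0$,
\[
\PP(\tau_\eps>t)\le\PP\big(\max_w\osc(g_t^w)>a\big)+n^2e^{-\eps^2/a}.
\]
\end{lem}

\begin{proof}
Condition on the clocks, and suppose that $\osc(g_t^w)\le a$ for all $w$. Given $u,v\in V$, put $c_w:=g_t^w(u)-g_t^w(v)$. By \eqref{eq:linear},
\[
f_t(u)-f_t(v)=\sum_wc_wf_0(w),\qquad\sum_wc_w=0,\qquad\sum_wc_w^2\le a\sum_w|c_w|\le2a .
\]
So $f_t(u)-f_t(v)$ has conditional mean zero, and it exceeds $\eps$ with conditional probability at most $e^{-\eps^2/a}$. Sum over the pairs $(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $t=A\eps^{-8}x^6$ and $a=\eps^2/x$, so that $a^4=Ax^2/t$. Proposition~\ref{prop:flat} and Lemma~\ref{lem:hoeffding} give
\[
\PP(\tau_\eps>t)\le2ne^{-x}+n^2e^{-x}\le2n^2e^{-x}.
\]
Hence $(\eps^8\tau_\eps/A)^{1/6}$ is stochastically dominated by $\log(2n^2)+Y$, where $Y$ is exponential with mean $1$. The bound on the expectation follows from Minkowski's inequality, since $\EE[Y^6]=720<3^6$.
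\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{General Markov Chains}\label{sec:general}

This section proves Theorem~\ref{thm:general}. We assume \eqref{eq:decay} and take $n$ large in terms of $C_0$. Implicit constants depend only on $C_0$.

With no control on the stationary measure, we return to the walks with shared clocks of \cite[Section~4]{EPP}. The martingale $S$ below and the comparison with independent Poisson processes both come from there. The saving is that we estimate only the total time that two walks spend together. For this, the elementary inequality \eqref{eq:square} replaces the theorem of \cite{GPZ} and the analysis of good trajectories in \cite{EPP}. That inequality is a discrete relative of the $L^2$ estimates of Krylov \cite{Krylov} and of Pierre and Schmitt \cite{PS}.

\subsection{Walks with shared clocks}
Place $d$ walkers on $V$. When a vertex rings, the walkers at that vertex take independent steps according to $P$. Denote their positions by $X_1(s),\dots,X_d(s)$.

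Let $P^{(v)}$ be the identity matrix with row $v$ replaced by row $v$ of $P$. If the rings in $[0,t]$ occur at $v_1,\dots,v_k$, in this order, then $g_t^w(o)=(P^{(v_k)}\cdots P^{(v_1)})_{ow}$. Given the same rings, walkers started at $o$ are independent, and each is at $w$ at time $t$ with probability $(P^{(v_1)}\cdots P^{(v_k)})_{ow}$. Reversing the order of the rings preserves their law. Thus, when all walkers start at $o$,
\begin{equation}\label{eq:moment}
\EE\big[g_t^w(o)^d\big]=\PP\big(X_1(t)=\dots=X_d(t)=w\big).
\end{equation}

We realize the walkers as follows. Take discrete-time $P$-chains $\xi_1,\dots,\xi_d$ and rate $1$ Poisson processes $R_1,\dots,R_d$, all independent. Set $X_i(s):=\xi_i(N_i(s))$, where $N_i(0)=0$, and $N_i$ increases by one whenever $R_j$ does, $j$ being the smallest index of a walker at the current vertex of walker $i$. Distinct occupied vertices use distinct Poisson processes, so $(X_1,\dots,X_d)$ has the correct law. Each $N_i$ is a Poisson process of rate $1$.

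\begin{lem}\label{lem:two}
For two walkers with arbitrary starting vertices and every integer $1\le t\le n$,
\[
\EE\int_0^t\one\{X_1(s)=X_2(s)\}\,ds=O(t^{4/5}).
\]
\end{lem}

\begin{proof}
Put $T:=4t$, and call $|z|:=z_1+z_2$ the level of a point $z=(z_1,z_2)$. First condition on $\xi_1,\xi_2$, and let
\[
D:=\{z\in\mathbb Z_+^2:\xi_1(z_1)=\xi_2(z_2)\}.
\]
From $z\in D$, the process $N=(N_1,N_2)$ steps to $z+(1,1)$. From $z\notin D$, it steps to $z+(1,0)$ or $z+(0,1)$ with equal probabilities. Let $p(z)$ be the conditional probability that it visits $z$.

Join the successive positions of $N$ by segments, and let $S_k$ be the value of $z_1-z_2$ where this path crosses level $k$. Then $S$ is a martingale with $S_0=0$ and increments in $\{0,\pm1\}$, so its second moment at time $k$ is at most $k$. If $S'$ comes from a conditionally independent copy of the path, then $|S-S'|$ is a submartingale. Its expected increment equals $1$ whenever both paths are at the same lattice point $z\notin D$. Therefore
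\begin{equation}\label{eq:square}
\sum_{z\notin D,\ |z|<T}p(z)^2\le\EE\big[\,|S_T-S'_T|\ \big|\ \xi_1,\xi_2\big]\le\sqrt{2T}.
\end{equation}

Let $K$ count the steps of $N$ that lead from a point $z\notin D$ with $|z|<T$ into $D$. Let $U$ be the set of lattice points $z\notin D$ such that $|z|<T$, $|z_1-z_2|\le T^{3/5}$, and at least one of $z+(1,0)$, $z+(0,1)$ lies in $D$. By Cauchy--Schwarz, \eqref{eq:square} and Chebyshev's inequality,
\[
\EE[K\mid\xi_1,\xi_2]\le\sum_{z\in U}p(z)+\sum_{k<T}\PP\big(|S_k|>T^{3/5}\mid\xi_1,\xi_2\big)\le(2T)^{1/4}|U|^{1/2}+T^{4/5}.
\]
Now remove the conditioning. A point of level $k\in[1,T]$ has a coordinate that is at least $k/2$, so by \eqref{eq:decay} and independence it lies in $D$ with probability at most $C_0\sqrt{2/k}$. Hence $\EE|U|=O(T^{3/5}\cdot T^{1/2})$, and Jensen's inequality gives $\EE K=O(T^{4/5})$.

Two walkers at the same vertex move simultaneously, at rate $1$, until they separate. By \eqref{eq:decay}, they stay together for the next $\lceil4C_0^2\rceil$ steps with probability at most $1/2$. So each period spent together has expected length $O(1)$, given the past at its start. The initial such period, if any, and those begun by the $K$ steps above thus have total expected length $O(1+\EE K)$. They include all times in $[0,t]$ at which $X_1=X_2$, unless $N_1(t)+N_2(t)\ge4t$. This event has probability at most $2/t$ by Chebyshev's inequality, so it contributes at most $2$ to the expectation.
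\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
The next lemma takes the place of Proposition~\ref{prop:flat}.

\begin{lem}\label{lem:many}
If the integer $d$ is large enough in terms of $C_0$ and $t:=d^{60}\le n$, then $\PP\big(g_t^w(o)>1/d\big)\le e^{-d}$ for all $o,w\in V$.
\end{lem}

\begin{proof}
Let $B_i(s)$ be the amount of time in $[0,s]$ during which walker $i$ shares its vertex with a walker of smaller index. Any two of the $d$ walkers form a system of two walkers with shared clocks. So, from any initial positions, Lemma~\ref{lem:two} gives $\EE B_i(t)=O(d^{49})$, and hence $\PP(B_i(t)\ge d^{50})\le1/e$. Applying the strong Markov property each time $B_i$ reaches a multiple of $d^{50}$, we get
\[
\PP\big(B_i(t)\ge d^{52}\big)\le e^{-d^2}.
\]
While $B_i$ is increasing, $W_i:=N_i-R_i$ jumps by $+1$ and by $-1$ at rate $1$ each. At other times it is constant. For $\theta=\pm d^{-26}$ we have $e^\theta+e^{-\theta}-2\le2\theta^2$, so $\exp(\theta W_i(s)-2\theta^2B_i(s))$ is a supermartingale. By Markov's inequality,
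\[
\PP\big(|W_i(t)|>d^{28}\big)\le e^{-d^2}+2e^{2-d^2}\le16e^{-d^2}.
\]

Start all walkers at $o$, and let $F_i$ be the event that $\xi_i(k)=w$ for some $k\ge0$ with $|k-R_i(t)|\le d^{28}$. These events are independent. Outside an event of probability $O(1/t)$ determined by $R_i$, all such $k$ lie in $[t/2,2t]$. Thus \eqref{eq:decay} gives $\PP(F_i)=O(d^{28}t^{-1/2})=O(d^{-2})$. If $X_i(t)=w$ and $|W_i(t)|\le d^{28}$, then $F_i$ occurs. So by \eqref{eq:moment}, for large $d$,
\[
\EE\big[g_t^w(o)^d\big]\le\prod_{i=1}^d\PP(F_i)+16de^{-d^2}\le(ed)^{-d}.
\]
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume $\eps<1$, since otherwise $\tau_\eps=0$. Let $d:=\lceil2\eps^{-2}\log^2n\rceil$ and $t:=d^{60}\le3^{60}(\eps^{-1}\log n)^{120}$. For large $n$ and $\eps\ge n^{-1/121}$, we have $t\le n$ and $t<(\eps^{-1}\log n)^{121}$. Since $\osc(g_t^w)\le\max_og_t^w(o)$, Lemma~\ref{lem:many} and Lemma~\ref{lem:hoeffding} with $a=1/d$ give
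\[
\PP(\tau_\eps>t)\le n^2e^{-d}+n^2e^{-\eps^2d}\le e^{-\log^2n}.\qedhere
\]
\end{proof}

\begin{remark}
The argument of \cite{EPP} also bounds $\EE[\tau_\eps]$ for a non-lazy walk on an Eulerian digraph, provided that this walk satisfies \eqref{eq:decay}. To recover that case, we repeat the variance computation of \cite[Theorem~2.5]{EPP} in the notation of Section~\ref{sec:prelim}. Take $\pi=\deg$, $\eps<1$ and $n\ge\Delta$, so that $m:=\sum_v\pi(v)\le n^2$. The process $\|f_t\|^2-\langle f_t,1\rangle^2/m$ takes values in $[0,m]$, and its drift is
\[
-2\cE(f_t)+\|Lf_t\|^2-\frac1m\sum_v\pi(v)^2\big(Lf_t(v)\big)^2\le-\frac{2\cE(f_t)}m\le-\frac{\osc(f_t)^2}{nm}.
\]
Here we used $\pi\ge1$ and \eqref{eq:Lg}, and then Cauchy--Schwarz along a path. By optional stopping, $\EE[\tau_\eps]\le n^5\eps^{-2}$ from any initial profile in $[0,1]^V$. For $\eps<n^{-1/121}$ this is at most $\eps^{-607}$. For larger $\eps$, Theorem~\ref{thm:general} and the Markov property give $\EE[\tau_\eps]\le(\eps^{-1}\log n)^{121}+e^{-\log^2n}n^5\eps^{-2}$. In both cases $\EE[\tau_\eps]\le(\eps^{-1}\log n)^{607}$ for large $n$.
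\end{remark}

\section{Tightness of the Results}

The power of $\Delta$ in Theorem~\ref{thm:main} cannot be lowered, in view of the example in \cite[Claim~6.5]{EPP}: two stars joined by a path, for which $\Delta$ is of order $n$ and the consensus time is at least of order $n^2$. We do not claim that the powers of $\eps^{-1}$ and $\log n$ are optimal. The lower bound for the cycle in \cite[Claim~6.3]{EPP}, proved for Gaussian opinions, is of order $\eps^{-4}\log^2n$.

Finally, laziness cannot simply be dropped from the directed case.

\begin{claim}\label{claim:cycle}
Let $V=\mathbb Z/n\mathbb Z$ and $P_{v,v+1}=1$ for all $v$. If the initial opinions are i.i.d.\ and uniform on $\{0,1\}$, then $\EE[\tau_{1/2}]\ge(n-1)/4$.
\end{claim}

\begin{proof}
An update copies an opinion, so all opinions remain in $\{0,1\}$. Let $M_t$ be the number of ones. The patterns $01$ and $10$ occur equally often around the cycle, so $M_t$ jumps by $+1$ and by $-1$ at equal rates, whose sum is at most $n$. Hence $M_t(n-M_t)+nt$ is a submartingale. The product $M_t(n-M_t)$ vanishes at time $\tau_{1/2}$, and optional stopping gives
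\[
n\,\EE[\tau_{1/2}]\ge\EE[M_0(n-M_0)]=n(n-1)/4.\qedhere
\]
\end{proof}

\end{document}
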